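\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ques}{Question}
\newtheorem{defn}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\br}{\operatorname{Br}}
\newcommand{\gb}{\operatorname{GBrd}}
\newcommand{\gs}{\operatorname{gssd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\zz}{\mathfrak{z}}

\begin{document}
\title[Sharp generalized period-index bounds]{Sharp generalized period-index bounds with an application to quadratic forms}
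\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field in one variable over a complete discretely valued field with residue field $k$, and let $\ell\neq\ch(k)$ be a prime. We bound the degree needed to split finitely many classes of $H^i(F,\mu_\ell^{\otimes(i-1)})$ at once. For every $k$, we lower the factor $\ell^2$ (or $8$) in the bounds of Gosavi and of Harbater, Hartmann and Krashen to $\ell$. If $k$ is itself complete discretely valued, of residue characteristic not $\ell$, we obtain the optimal inequality $\gb_\ell(F)\le\ell\,\gb_\ell(k(t))$ for the generalized Brauer dimension. For a curve over an $n$-local field this dimension is exactly $\ell^{n+1}$; the exponent known before was quadratic in $n$. As an application, the splitting dimension for quadratic forms over such a field is exactly $2^{n+2}$.
\end{abstract}
\maketitle

\section{Introduction}

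Let $F$ be a field and $\alpha\in\br(F)$. The period of $\alpha$ is its order, and its index is the least degree of a field extension that splits it. The period-index problem is to bound the index by a fixed power of the period. Parimala and Suresh \cite{PS15} and Gosavi \cite{G} studied a stronger form of the problem, in which a single extension has to split any given finite set of classes. Over a global field this costs nothing extra: finitely many classes of period $m$ have a common splitting field of degree $m$.

\begin{ques}
Let $F$ be the function field of a curve over a complete discretely valued field. What is the least degree that suffices to split every finite set of Brauer classes, or of higher cohomology classes, of a given period?
\end{ques}

Fix a prime $\ell$ and an integer $i\ge2$. For a field $E$ with $\ch(E)\ne\ell$, write $H^j(E)=H^j(E,\mu_\ell^{\otimes(j-1)})$, so that $H^2(E)={}_\ell\br(E)$. An \'etale algebra \emph{splits} a set of classes if each of its factors does. A splitting field can always be replaced by its maximal separable subextension.

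\begin{defn}
Let $E'$ range over the finite extensions of $E$, and $B$ over the finite subsets of $H^i(E')$.
\begin{enumerate}
\item Let $\ind(B)$ be the least degree of a splitting field of $B$, and let $\gb^i_\ell(E)$ be the supremum of these numbers. For $i=2$ this is the \emph{generalized Brauer dimension} $\gb_\ell(E)$ of \cite{G}. One defines $\gb_m(E)$ in the same way, using ${}_m\br$.
\item Let $\gs^i_\ell(E)$ be the least $a$ such that every $B$ has a splitting field of degree not divisible by $\ell^{a+1}$. This is the \emph{generalized stable splitting dimension} of \cite{HHK23}.
\item Call $N$ a \emph{splitting degree} for $E$ (in degree $i$) if every $B$ is split by an \'etale $E'$-algebra of degree $N$. In that case $\gb^i_\ell(E)\le N$ and $\gs^i_\ell(E)\le v_\ell(N)$.
\end{enumerate}
\end{defn}

\begin{notation}\label{notn}
We let $R$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$, where $\ch(k)\ne\ell$. We let $F$ be a \emph{semiglobal field}, that is, a finite extension of $K(t)$.
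\end{notation}

The first bound for $\gb_\ell(F)$ is in \cite{PS15}. The best general bounds so far are the following; Wang \cite{W} extended the second to excellent henselian $R$.

\begin{thm}[Gosavi {\cite[Theorem 1.2]{G}}; Harbater, Hartmann, Krashen {\cite[Theorem 2.9]{HHK23}}]\label{OLD}
Let $\varepsilon=2$ if $\ell$ is odd and $\varepsilon=3$ if $\ell=2$. Then
\begin{align*}
\gb_\ell(F)&\le\ell^{\varepsilon}\,\gb_\ell(k(t))\,\gb_\ell(k),\\
\gs^i_\ell(F)&\le\gs^i_\ell(k(t))+\gs^i_\ell(k)+\varepsilon .
\end{align*}
\end{thm}

The proof of the first inequality takes its auxiliary extensions to have degree exactly $\gb_\ell(k(t))$ or $\gb_\ell(k)$. In other words, it uses these two numbers as splitting degrees. We do not know that they always are, so we make this hypothesis explicit in part (a) below. With the same reading, part (a) replaces $\varepsilon$ by $1$ in both inequalities.

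\begin{thm}\label{MAIN}
Let $F$, $k$ and $\ell$ be as in Notation \ref{notn}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g$ and $d$ are splitting degrees for $k$ and $k(t)$, then $\ell gd$ is a splitting degree for $F$. In all cases,
\[\gs^i_\ell(F)\le\gs^i_\ell(k(t))+\gs^i_\ell(k)+1.\]
\item Suppose that $k$ is a complete discretely valued field of residue characteristic not $\ell$. Then
\[\gb^i_\ell(F)\le\ell\,\gb^i_\ell(k(t)),\qquad \gs^i_\ell(F)\le\gs^i_\ell(k(t))+1,\]
and if $d$ is a splitting degree for $k(t)$, then $\ell d$ is one for $F$.
\end{enumerate}
\end{thm}

For $i=2$ and $F=K(t)$, the reverse of each inequality in (b) holds for every $k$ (Proposition \ref{LOWER}). So (b) is optimal, and so is (a) when $\cd_\ell(k)\le1$, since then one can take $g=1$. One would like the conclusion of (b) for arbitrary $k$. We have not been able to prove or disprove this. However, in a tower of complete fields the extra factor is paid only once.

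\begin{cor}\label{TOWER}
Let $K_0$ be a field with $\ch(K_0)\neq\ell$, and for $1\le j\le n$ let $K_j$ be a complete discretely valued field with residue field $K_{j-1}$. If $g$ and $d$ are splitting degrees for $K_0$ and $K_0(t)$, then $\ell^ngd$ is a splitting degree for $K_n(t)$. Also
\[\gs^i_\ell(K_n(t))\le n+\gs^i_\ell(K_0(t))+\gs^i_\ell(K_0).\]
\end{cor}
\begin{proof}
Apply Theorem \ref{MAIN}(a) to $K_1$, and (b) to $K_2,\dots,K_n$.
\end{proof}

\begin{defn}
The field $K_n$ above is called \emph{$n$-local} if $K_0$ is finite. We then write $p=\ch(K_0)$.
\end{defn}

\begin{cor}\label{NLOCAL}
Let $F$ be a function field in one variable over an $n$-local field.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ell\ne p$ and $2\le i\le n+2$, then $\ell^{n+3-i}$ is a splitting degree for $F$, and
\[\gb^i_\ell(F)=\ell^{\,n+3-i},\qquad\gs^i_\ell(F)=n+3-i.\]
\item If $p\nmid m$, then $\gb_m(F)=m^{n+1}$.
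\end{enumerate}
\end{cor}
\begin{proof}
(a) For $i=2$, apply Corollary \ref{TOWER} with $g=1$ and $d=\ell$; the latter is a splitting degree because $K_0(t)$ is a global field. For $i\ge3$, start the tower at $K_{i-3}$. As $\cd_\ell(K_{i-3}(t))=i-1$, we may take $g=d=1$, and there are $n+3-i$ steps. The lower bounds are Proposition \ref{LOWERN}.

(b) Write $m=\ell m'$ with $\ell$ prime, and let $B$ be a finite set of $m$-torsion classes. By (a), an extension of degree at most $\ell^{n+1}$ splits $m'B$. Over it $B$ is $m'$-torsion, so induction gives the upper bound. The lower bound is Proposition \ref{SINGLE}, applied to $F(\mu_m)$.
\end{proof}

The bound on $\gb_\ell(F)$ in \cite[Corollary 1.3]{G} is $\ell^{(n^2+3n)/2}$ for odd $\ell$, and $2^{(n^2+5n-2)/2}$ for $\ell=2$. The value $m^{n+1}$ is the known bound for a single class \cite{HHK09,L}. Harbater, Hartmann and Krashen \cite[Section 2]{HHK23} ask whether $\gs^i_\ell(F)\le\dim(F)-i+1$ for a class of fields that includes the ones above, for which their $\dim(F)$ is $n+2$. Corollary \ref{NLOCAL} answers this for these fields, with equality.

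Some special cases were known. The case $n=1$, $i=2$ comes from Saltman's work \cite{S}; see \cite[Corollary 3.2]{G}. For $k$ algebraically closed and $i=2$, Theorem \ref{MAIN}(a) follows from a theorem of Becher and Gupta \cite{BG}. For $\ell=2$ and $i=n+2$, Daans \cite{D} proved that any two symbols are linked.

As in \cite{G,HHK23}, we build splitting algebras by field patching \cite{HH}. Those papers first remove all the ramification, following Saltman, and then treat the components and the closed points of the special fibre by two further extensions. We take only one $\ell$-th root. This leaves classes on the components, and we show that an algebra splitting them also takes care of the smooth points. What remains is to match the algebras on the two branches at each node. It suffices to match them up to a form of $R$-equivalence, which we realize along a chain of exceptional curves; the role of $R$-equivalence in patching is familiar from \cite{CHHKPS}. For general $k$, the matching costs the factor $g$. When $k$ is complete it costs nothing. We smooth the nodes analytically over $k$, split the classes on the resulting curve, and then cut the splitting cover open along the necks. The cuts are made at points of type $3$, as in Mehmeti's patching on Berkovich curves \cite{M}.

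\subsection{Application to splitting quadratic forms}

\begin{defn}[\cite{G}]
The \emph{splitting index} of a regular quadratic form $q$ is the least degree of an extension over which $q$ has Witt index $\lfloor\dim(q)/2\rfloor$. The \emph{splitting dimension} $i_s(F)$ is the supremum of the splitting indices of forms over finite extensions of $F$.
\end{defn}

Question 2 of \cite{G} asks for the value of $i_s(F)$. For curves over $n$-local fields with $p\neq2$, that paper proves $i_s(F)\le2^{(n^2+5n)/2}$ and finds the value $8$ for $n=1$. Its arguments, combined with Corollary \ref{NLOCAL}, give the value for all $n$.

\begin{cor}
Let $F$ be a function field in one variable over an $n$-local field with $p\ne2$. Then $i_s(F)=2^{n+2}$.
\end{cor}
\begin{proof}
Let $q$ be a form over a finite extension of $F$. Passing to a subform of codimension one if needed, assume that $\dim(q)$ is even. After adjoining a square root of its signed discriminant, $q$ is Witt equivalent to a sum of scalar multiples of $2$-fold Pfister forms. By Corollary \ref{NLOCAL}, a further extension of degree at most $2^{n+1}$ splits the corresponding quaternion algebras, and so makes $q$ hyperbolic. The lower bound is Proposition \ref{LOWERQ}.
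\end{proof}

Thus for these fields $i_s(F)$ equals the $u$-invariant, computed in \cite[Corollary 4.14]{HHK09}.

\section{Patching Preliminaries}

A \emph{model} of $F$ will mean a regular integral scheme $\X$, flat and projective over $R$, with function field $F$, whose reduced special fibre has strict normal crossings. The special fibre $\X_k$ is connected. The points where two of its components meet are the \emph{nodes}. For a point $P\in\X_k$, closed or not, let $\widehat R_P$ be the complete local ring, $F_P$ its fraction field and $\kappa(P)$ its residue field. A \emph{branch} at a closed point $P$ is the height one prime $\wp$ of $\widehat R_P$ defined by a component through $P$. We write $F_\wp$ for the completion of $F_P$ at $\wp$.

Let $\mathcal P$ be a finite set of closed points that contains the nodes and meets every component. Let $\mathcal U$ be the set of components of $\X_k\setminus\mathcal P$. For $U\in\mathcal U$, take the ring of functions regular at all points of $U$, complete it along $U$, and call its fraction field $F_U$. Then $F_U\subset F_P$ for $P\in U$. If $\eta$ is the generic point of $U$ and $\wp$ is a branch on the closure of $U$, then $F_U\subset F_\eta\subset F_\wp$. Suppose that $\Y\to\X$ is a morphism of models inducing a finite extension $L/F$. If a point or an open piece $\xi$ of $\Y_k$ maps to $P$, then $F_P\subset L_\xi$ (compare \cite[Proposition 3.10]{HHK15b}).

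\begin{thm}[Harbater, Hartmann, Krashen]\label{HHK}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Theorems 6.4 and 7.1]{HH}, \cite[Proposition 3.3]{HHK15}. Let $L_\xi$ be \'etale $F_\xi$-algebras, for $\xi\in\mathcal P\cup\mathcal U$. Suppose that $L_P\otimes F_\wp\cong L_U\otimes F_\wp$ whenever $\wp$ is a branch at $P$ on the closure of $U$. Then one \'etale $F$-algebra induces all the $L_\xi$.
\item \cite[Theorem 3.2.3]{HHK14}. The map $H^i(F)\to\prod_{P\in\X_k}H^i(F_P)$ is injective.
\end{enumerate}
\end{thm}

We will use the norm residue theorem \cite{V}: over a field containing $\mu_\ell$, every class is a sum of symbols.

\begin{lemma}\label{APPROX}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given finitely many inequivalent rank one valuations on a field $E$, and \'etale algebras of a common degree over the completions, there is an \'etale $E$-algebra that induces them all.
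\item Let $\Lambda$ be henselian for a rank one valuation, with $\ch(\Lambda)\ne\ell$, and let $E$ be a dense subfield. Then $H^i(E)\to H^i(\Lambda)$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is weak approximation and Krasner's lemma, applied to defining polynomials. For (b), write $\Lambda\otimes_EE(\mu_\ell)=\prod\Lambda_a$. The field $E(\mu_\ell)$ is dense in this product and $\ell$-th powers are open. Lifting symbols, we see that $H^i(E(\mu_\ell))\to\prod H^i(\Lambda_a)$ is onto. The corestriction $\prod H^i(\Lambda_a)\to H^i(\Lambda)$ is onto, since the degree is prime to $\ell$.
\end{proof}

Let $B\subset H^i(F)$ be finite. Say that a model is \emph{adapted} to $B$ if it has a strict normal crossings divisor $D$, containing the reduced special fibre, with the following property. If $\pi,\delta$ are regular parameters at a closed point $P$, and $D\subset\{\pi\delta=0\}$ there, then over $F_P$ each $\alpha\in B$ has the form
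\begin{equation}\label{MONO}
\alpha=\alpha_0+\alpha_1\cup(\pi)+\alpha_2\cup(\delta)+\alpha_3\cup(\pi)\cup(\delta),
\end{equation}
where the $\alpha_j$ come from the cohomology of $\widehat R_P$. We identify this cohomology with that of $\kappa(P)$.

\begin{lemma}\label{ADAPT}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every integral flat projective $R$-scheme with function field $F$ is dominated by a model adapted to $B$.
\item On an adapted model, let $\eta$ be a generic point of $\X_k$. If $F_\eta$ splits $B$, then so does $F_P$ for all $P\in\overline{\{\eta\}}$.
\item If $F_\eta$ splits $B$ for every generic point $\eta$ of the special fibre of every model, then all classes in $B$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lipman's theorem we may start from a regular scheme. Its normalization in $F(\mu_\ell)$ is finite \'etale over it. Write the classes as sums of symbols over $F(\mu_\ell)$. Let $D$ be the union of the special fibre and the images of the zeros and poles of all the entries. Blow up until $D$ has strict normal crossings \cite[Theorem 9.2.26]{Li}. Above $P$, each entry is now a unit times a monomial in $\pi$ and $\delta$. Expand the symbols, corestrict, and divide by $[F(\mu_\ell):F]$.

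(b) Let $\pi$ define the component, and put $\wp=(\pi)$. Then $F_\wp\supset F_\eta$ splits $B$. Taking residues and specializations, first along $\pi$ and then along $\delta$, shows that all four coefficients in \eqref{MONO} vanish.

(c) Combine (a), (b) and Theorem \ref{HHK}(b).
\end{proof}

\begin{defn}
Let $M$ be an infinite field and $B\subset H^i(M)$. Let $\mathcal O$ be the semilocal ring of $M[x]$ at $x=0$ and $x=1$. Two \'etale $M$-algebras that split $B$ are \emph{directly equivalent} if they are the fibres at $0$ and $1$ of a finite \'etale $\mathcal O$-algebra whose generic fibre splits $B$. We write $\sim$ for the equivalence relation that this generates.
\end{defn}

This relation is compatible with products and with base change. An equivalence over a finite \'etale $M$-algebra, taken factor by factor, is also an equivalence over $M$.

\begin{lemma}\label{EQUIV}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
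\item If an \'etale $M$-algebra $T$ splits $B$, then any two \'etale $T$-algebras of the same constant rank are equivalent.
\item Let $S_0$ and $S_1$ be directly equivalent. Let $M'/M$ be a field extension with two distinct discrete valuations, with completions $M'_0$ and $M'_1$. Then some \'etale $M'$-algebra $S$ splits $B$ and has $S\otimes_{M'} M'_a\cong S_a\otimes_M M'_a$ for $a=0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write the algebras as $T[y]/(\phi_0)$ and $T[y]/(\phi_1)$ with $\phi_0,\phi_1$ monic. Use the family $(1-x)\phi_0+x\phi_1$.

(b) The family gives a finite \'etale cover of an open set $V\subset\mathbb A^1_{M'}$ containing $0$ and $1$. The cohomology of a discrete valuation ring injects into that of its fraction field, so every fibre splits $B$. Choose a point of $V(M')$ that is close to $0$ in $M_0'$ and close to $1$ in $M_1'$. By Krasner's lemma, its fibre has the required completions.
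\end{proof}

\begin{prop}\label{PATCH}
Let $\X$ be a model and $B\subset H^i(F)$ a finite set. Suppose given:
\begin{enumerate}
\item for each generic point $\eta$ of $\X_k$, an \'etale $F_\eta$-algebra $L_\eta$ of degree $N$ that splits $B$;
\item for each closed point $P$ and each branch $\wp$ at $P$, lying on $\overline{\{\eta\}}$ say, an \'etale $F_P$-algebra $S_\wp$ that splits $B$ and has $S_\wp\otimes F_\wp\cong L_\eta\otimes F_\wp$.
\end{enumerate}
If $S_\wp\sim S_{\wp'}$ for the two branches at every node, then an \'etale $F$-algebra of degree $N$ splits $B$.
\end{prop}
\begin{proof}
By Lemma \ref{APPROX}(a), some \'etale $F$-algebra $L^0$ induces all the $L_\eta$. For each factor $L'$ of $L^0$, choose a model $\Y\to\X$ of $L'$ adapted to $B$. Choose $\mathcal P$ to contain the images of all the contracted components of these $\Y_k$. For $P\notin\mathcal P$, the algebra $L'\otimes F_P$ is the product of the fields $L'_Q$ with $Q$ above $P$. By Lemma \ref{ADAPT}(b), $L^0\otimes F_P$ therefore splits $B$. Assign $L^0\otimes F_U$ to each $U\in\mathcal U$, and assign $S_\wp$ to each point of $\mathcal P$ that is not a node.

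At a node $P$, choose a sequence $S_\wp=S_0,S_1,\dots,S_{r+1}=S_{\wp'}$ in which consecutive terms are directly equivalent. Blowing up nodes $r$ times, replace $P$ by a chain $C_1,\dots,C_r$ of exceptional curves joining the two original components $C_0$ and $C_{r+1}$. For $1\le a\le r$, let $U_a$ be $C_a$ minus its two nodes, and assign to it $S_a\otimes_{F_P}F_{U_a}$. At the node $Q=C_a\cap C_{a+1}$, apply Lemma \ref{EQUIV}(b) to $F_Q/F_P$ and its two branches. This gives an $F_Q$-algebra that splits $B$, agrees with $S_a$ along $C_a$, and agrees with $S_{a+1}$ along $C_{a+1}$. At the two ends, $S_0$ and $S_{r+1}$ agree with $L^0$ by (2).

By Theorem \ref{HHK}(a), these algebras patch on the new model $\X'$ to an \'etale $F$-algebra $L$ of degree $N$. By construction $L\otimes F_P$ splits $B$ for every point $P$ of $\X'_k$. For each factor of $L$, apply Theorem \ref{HHK}(b) on a model that dominates $\X'$. It shows that $L$ splits $B$.
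\end{proof}

\section{Splitting Ramification}

We first describe the algebras that split classes of the form $\alpha+\beta\cup(s)$ over a complete field. Let $\kappa$ be a field with $\ch(\kappa)\ne\ell$, and let $\Phi$ be a finite subset of $H^i(\kappa)\times H^{i-1}(\kappa)$. A \emph{$\kappa$-field} is a field $M$ with a homomorphism from a henselian local ring whose residue field is $\kappa$; that ring may be $\kappa$ itself. An \'etale $\kappa$-algebra $\lambda$ then lifts to an \'etale $M$-algebra $M(\lambda)$. Cohomology classes over $\lambda$, and elements of $\lambda^\times$ modulo $\ell$-th powers, lift as well, and we denote the lifts by the same letters. For $s\in M^\times$ put
\[\Phi(s)=\{\alpha+\beta\cup(s):(\alpha,\beta)\in\Phi\}\subset H^i(M).\]

\begin{defn}
An \emph{elementary datum} $T$ for $\Phi$ is one of the following.
\begin{enumerate}[label=(\Roman*)]
\item A finite separable field extension $\lambda/\kappa$ with $\alpha_\lambda=0$ and $\beta_\lambda=0$ for all $(\alpha,\beta)\in\Phi$. We put $T(M,s)=M(\lambda)$.
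\item A finite separable field extension $\lambda/\kappa$ and an element $u\in\lambda^\times$, with $\alpha_\lambda=\beta_\lambda\cup(u)$ for all $(\alpha,\beta)\in\Phi$. We put $T(M,s)=M(\lambda)[\sqrt[\ell]{us}]$.
\end{enumerate}
A \emph{type} is a formal sum $\zz=\sum n_bT_b$ of elementary data with positive integer coefficients. We put $\zz(M,s)=\prod T_b(M,s)^{n_b}$. An \'etale $M$-algebra \emph{has type $\zz$ relative to $s$} if it is a product $\prod A_b$, with $A_b$ \'etale of rank $n_b$ over $T_b(M,s)$.
\end{defn}

An algebra can have several types. The notion depends only on $s$ modulo $\ell$-th powers, and it is stable under base change. Every $T(M,s)$ splits $\Phi(s)$. Hence an algebra of type $\zz$ splits $\Phi(s)$, and by Lemma \ref{EQUIV}(a) it is equivalent to $\zz(M,s)$. Applying Lemma \ref{APPROX}(a) to the factors of each $T_b(M,s)$ gives the following.

\begin{lemma}\label{DESC}
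Let $\widehat M$ be the completion of a $\kappa$-field $M$ at a rank one valuation, and let $s\in M^\times$. Every $\widehat M$-algebra of type $\zz$ is induced by an $M$-algebra of type $\zz$.\qed
\end{lemma}

\begin{lemma}\label{LOCAL}
Let $\kappa$ be trivially valued, or complete discretely valued, with residue characteristic not $\ell$. Let $\Lambda$ be the completion of $\kappa(s)$ at a rank one valuation $v$ that extends the valuation of $\kappa$ and has $v(s)\notin\mathbb Q\,v(\kappa^\times)$. Then every \'etale $\Lambda$-algebra that splits $\Phi(s)$ has a type.
\end{lemma}

In the trivially valued case, $\Lambda$ is $\kappa((s))$ or $\kappa((s^{-1}))$.

\begin{proof}
It suffices to treat a field $\Lambda'$. Let $\Gamma'$ be its value group. For a finite separable $\lambda/\kappa$, the algebra $\Lambda(\lambda)$ is the completion of $\lambda(s)$, a field with value group $v(\lambda^\times)\oplus\mathbb Z\,v(s)$. So the separable closure $\lambda$ of $\kappa$ in $\Lambda'$ is finite over $\kappa$, and $\Lambda(\lambda)\subset\Lambda'$.

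By Hensel's lemma, the residue field of $\Lambda'$ is purely inseparable over that of $\lambda$. The two residue fields thus have the same cohomology. Moreover, an element of $\Lambda'$ with value in $\ell\Gamma'$ is a unit of $\lambda$ times an $\ell$-th power. In particular a uniformizer $\tau$ of $\lambda$, if there is one, has $v(\tau)\notin\ell\Gamma'$. Otherwise $\Lambda'$ would contain an $\ell$-th root of a uniformizer of $\lambda$.

We use the standard description of the cohomology of a henselian field \cite{Wa}. If $t_1,\dots,t_r$ have independent values in $\Gamma'/\ell\Gamma'$, then the products of distinct classes $(t_j)$, including the empty product, are independent over the cohomology of the residue field. Applied to $\tau$, this shows that the cohomology of $\lambda$ injects into that of $\Lambda'$.

Suppose that $v(s)\notin v(\lambda^\times)+\ell\Gamma'$. Adding $s$ to the list, we see that $\alpha+\beta\cup(s)$ can vanish over $\Lambda'$ only if $\alpha_\lambda=0$ and $\beta_\lambda=0$. So $\lambda$ is a datum of kind (I).

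Otherwise $us$ is an $\ell$-th power in $\Lambda'$ for some $u\in\lambda^\times$. Then $\alpha-\beta\cup(u)$ vanishes over $\Lambda'$, and hence over $\lambda$. So $(\lambda,u)$ is a datum of kind (II), and the field $\Lambda(\lambda)[\sqrt[\ell]{us}]$ embeds in $\Lambda'$.
\end{proof}

We now attach data over $k$ to a finite set $B\subset H^i(F)$. This notation stays in force through Section \ref{SECMAIN}. Fix a model $\X$ adapted to $B$. Let $X_j$ be the reduced components of $\X_k$, with generic points $\eta_j$ and function fields $E_j$. The semilocal ring of $\X$ at the nodes and the $\eta_j$ is factorial. So there is an $f\in F^\times$ whose divisor on this ring is $\sum X_j$. Over the totally ramified extension $F_{\eta_j}(\sqrt[\ell]f)$, each $\alpha\in B$ becomes the unramified lift of a unique class $\bar\alpha_j\in H^i(E_j)$. Put $\bar B_j=\{\bar\alpha_j:\alpha\in B\}$.

Let $P\in X_j$ be a closed point. Choose $\pi,\delta$ as in \eqref{MONO}, with $\wp=(\pi)$ the branch on $X_j$. The residue field $E_\wp$ of $F_\wp$ is the completion of $E_j$ at $P$, and $s_\wp:=\bar\delta$ is a uniformizer of it. After multiplying $\pi$ by a unit, we may assume that $f/(\pi\delta^a)$ reduces to $1$ in $E_\wp$, for some integer $a$. At a node we take $f=\pi\delta$ and $a=1$. Put
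\[M_P=F_P\big(\sqrt[\ell]{\pi\delta^a}\big),\qquad M_\wp=M_P\otimes_{F_P}F_\wp=F_\wp\big(\sqrt[\ell]f\big).\]
Over $M_P$ we have $(\pi)=-a(\delta)$, and $(\delta)\cup(\delta)=(-1)\cup(\delta)$. So \eqref{MONO} becomes
\[\alpha=\alpha_P+\beta_P\cup(\delta),\qquad\alpha_P\in H^i(\kappa(P)),\quad\beta_P\in H^{i-1}(\kappa(P)).\]
Let $\Phi_P$ be the set of these pairs, for $\alpha\in B$. Then the image of $B$ in $H^i(M_P)$ is $\Phi_P(\delta)$.

If $P$ is a node, let $\wp'=(\delta)$ be its other branch. Define $E_{\wp'}$ and $M_{\wp'}$ in the same way, but put $s_{\wp'}:=\bar\pi^{-1}$. Since $\pi\delta$ is an $\ell$-th power in $M_P$, the following holds at \emph{every} branch $\wp$: modulo $\ell$-th powers of $M_\wp$, the element $\delta$ is a unit that lifts $s_\wp$. Comparing the two descriptions of $\alpha$ over $M_\wp$, for a branch $\wp$ on $X_j$, we get
\begin{equation}\label{BRANCH}
\bar\alpha_j=\alpha_P+\beta_P\cup(s_\wp)\quad\text{in }H^i(E_\wp).
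\end{equation}

Let $A_j$ be an \'etale $E_j$-algebra that splits $\bar B_j$. Choose a coefficient field in $E_\wp$. By \eqref{BRANCH} and Lemma \ref{LOCAL}, $A_j\otimes E_\wp$ has a type for $\Phi_P$ relative to $s_\wp$. We call any such type a \emph{type of $A_j$ at $\wp$}.

\begin{prop}\label{LIFT}
Let $A_j$ be \'etale $E_j$-algebras of a common degree $N$ that split the sets $\bar B_j$. Suppose that at each node $P$ they have types $\zz$ and $\zz'$ at the two branches such that $\zz(M_P,\delta)\sim\zz'(M_P,\delta)$. Then an \'etale $F$-algebra of degree $\ell N$ splits $B$.
\end{prop}
\begin{proof}
Let $L_{\eta_j}$ be the unramified lift of $A_j$ to $F_{\eta_j}(\sqrt[\ell]f)$. It splits $B$ and has degree $\ell N$ over $F_{\eta_j}$.

Let $\wp$ be a branch on $X_j$ at a closed point $P$. Let $\zz$ be a type of $A_j$ at $\wp$; at a node, take the given one. The algebra $L_{\eta_j}\otimes F_\wp$ is the unramified lift of $A_j\otimes E_\wp$ to $M_\wp$. So it has type $\zz$ relative to $\delta$. By Lemma \ref{DESC} it is induced by an $M_P$-algebra $S_\wp$ of type $\zz$. This algebra splits $B$, and $S_\wp\sim\zz(M_P,\delta)$. Now regard the $S_\wp$ as $F_P$-algebras and apply Proposition \ref{PATCH}.
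\end{proof}

\section{Main Result}\label{SECMAIN}

It remains to satisfy the condition at the nodes in Proposition \ref{LIFT}. For general $k$ we need two more families of splitting algebras and a fact about norms.

\begin{lemma}\label{MOVES}
Let $M$ be an infinite field with $\ch(M)\neq\ell$, let $\delta\in M^\times$, and let $S$ be an \'etale $M$-algebra that splits a set $C\subset H^{i-1}(M)$. With respect to the classes $\beta\cup(\delta)$, $\beta\in C$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u=N_{S/M}(w)$ with $w\in S^\times$, then $M[\sqrt[\ell]{u\delta}]\sim M[\sqrt[\ell]\delta]$.
\item If $S$ has degree $\ell h$, then $S\sim M[\sqrt[\ell]\delta]^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the projection formula, the classes vanish over any extension of $M$ in which $\delta$ is a norm from $S$ modulo $\ell$-th powers. For (a), use the family $y^\ell=\delta\,N_{S/M}(1-x+xw)$.

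For (b), let $\theta$ generate $S$. Choose $\psi\in M[y]$ of degree less than $h$ such that $\psi(0)\ne0$ and $y^{\ell h}-\delta\psi(y)^\ell$ is separable; a general $\psi$ will do. Use the family defined by the monic polynomial
\[N_{S/M}(y-x\theta)-\delta(1-x)^\ell\psi(y)^\ell .\]
Its fibre at $x=1$ is $S$. In the fibre at $x=0$, the element $\psi(y)$ is invertible and $\delta=(y^h/\psi(y))^\ell$. That fibre is thus \'etale of rank $h$ over $M[\sqrt[\ell]\delta]$, and Lemma \ref{EQUIV}(a) applies to it. It follows too that $\psi(y)$ is invertible in the generic fibre. There $\delta$ equals $N_{S/M}(y-x\theta)$ modulo $\ell$-th powers.
\end{proof}

\begin{lemma}\label{NORMS}
Suppose that $H^i$ vanishes on all finite extensions of $\kappa$, and let $C\subset H^{i-1}(\kappa)$ be finite. Modulo $\ell$-th powers, every $u\in\kappa^\times$ is a norm from an \'etale $\kappa$-algebra that splits $C$.
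\end{lemma}
\begin{proof}
Modulo $\ell$-th powers, $u$ is a norm from $\kappa(\mu_\ell)$. By the norm residue theorem and transitivity of norms, we may therefore assume that $\mu_\ell\subset\kappa$ and that $C$ is one nonzero symbol $\theta$. We have $\theta\cup(u)=0$. For $i=2$ the claim is now the norm criterion for cyclic algebras. In characteristic $0$, it is the degree one case of \cite[Theorem 0.1(b)]{WZ}, which says that the annihilator of a symbol in Milnor $K$-theory modulo $\ell$ is generated by norms from finite splitting fields.

Suppose that $\ch(\kappa)=p>0$. Lift $\theta$ and $u$ to a complete discretely valued field $\tilde\kappa$ of characteristic $0$, with residue field $\kappa$ and uniformizer $p$. The lifted cup product is still zero. So the lift of $u$ is, modulo $\ell$-th powers, a product of norms from splitting fields of $\theta$. Replace each of these fields by its maximal unramified subextension, whose residue field splits $\theta$. Then apply the homomorphism $\tilde\kappa^\times\to\kappa^\times$ that sends $p$ to $1$ and reduces units. It commutes with norms from unramified extensions.
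\end{proof}

\begin{prop}\label{GENERAL}
There are finite sets $B_j\subset H^i(E_j)$ with the following property. Suppose that each $B_j$ is split by an \'etale algebra of degree $d$, and that at each node $P$ the classes $\alpha_P$ are split by an \'etale $\kappa(P)$-algebra $\lambda_P$ of degree $g$. Suppose also that either $\ell\mid g$, or $H^i$ vanishes on all finite extensions of $k$. Then an \'etale $F$-algebra of degree $\ell gd$ splits $B$.
\end{prop}
\begin{proof}
At a node $P$, let $\Phi_P^+$ consist of all the pairs $(\alpha_P,0)$ and $(0,\beta_P)$. An elementary datum for $\Phi_P^+$ is also one for $\Phi_P$, and its field $\lambda$ splits all the $\alpha_P$. By Lemma \ref{APPROX}(b), we can enlarge $\bar B_j$ to a finite set $B_j$ whose image in $H^i(E_\wp)$ contains $\Phi_P^+(s_\wp)$, for each branch $\wp$ on $X_j$ at a node $P$.

Let $A_j$ have degree $d$ and split $B_j$. By Lemma \ref{LOCAL}, at the two branches at $P$ these algebras have types $\zz$ and $\zz'$ made of data for $\Phi_P^+$. We will apply Proposition \ref{LIFT} to the algebras $A_j^g$. Writing $M=M_P$, we must show that $\zz(M,\delta)^g\sim\zz'(M,\delta)^g$.

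If all the $\alpha_P$ and $\beta_P$ are zero, then $M$ splits $B$, and Lemma \ref{EQUIV}(a) gives the result. Otherwise every elementary datum has degree divisible by $\ell$; for kind (I) this follows by restriction and corestriction. Put $M'=M[\sqrt[\ell]\delta]$. The algebra $M'(\lambda_P)$ splits $B$. It suffices to prove that for each elementary datum $T$ for $\Phi_P^+$, with $T(M,\delta)$ of degree $\ell h$,
\begin{equation}\label{CLAIM}
T(M,\delta)^g\sim M'(\lambda_P)^{h}.
\end{equation}
Indeed, both $\zz(M,\delta)^g$ and $\zz'(M,\delta)^g$ are then equivalent to $M'(\lambda_P)^{d/\ell}$.

Let $T=\lambda$ be of kind (I). Lemma \ref{EQUIV}(a) gives $M(\lambda)^g\sim M(\lambda\otimes\lambda_P)$. Over $M(\lambda_P)$, the set $B$ consists of the classes $\beta_P\cup(\delta)$. The algebra $M(\lambda\otimes\lambda_P)$ has rank $\ell h$ over $M(\lambda_P)$ and splits the $\beta_P$. So Lemma \ref{MOVES}(b) gives \eqref{CLAIM}.

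Let $T=(\lambda,u)$ be of kind (II), so that $h=[\lambda:\kappa(P)]$. Note that $M'(\lambda)$ splits $B$. We first show that $T(M,\delta)^g\sim M'(\lambda)^g$. The algebra $T(M,\delta)\otimes_MM'$ has rank $\ell$ over both $T(M,\delta)$ and $M'(\lambda)$. Hence $T(M,\delta)^\ell\sim M'(\lambda)^\ell$, which settles the case $\ell\mid g$. In the other case, Lemmas \ref{NORMS} and \ref{MOVES}(a) give $T(M,\delta)\sim M'(\lambda)$. Finally, two applications of Lemma \ref{EQUIV}(a) give
\[M'(\lambda)^g\sim M'(\lambda\otimes\lambda_P)\sim M'(\lambda_P)^h.\qedhere\]
\end{proof}

Suppose now that $k$ is complete. We use Berkovich curves over $k$. At a point $x$ of a smooth analytic curve, let $\MM_x$ be the field of germs of meromorphic functions and $\HH(x)$ the completed residue field. We need the following facts.
\begin{enumerate}[label=(B\arabic*)]
\item The field $\MM_x$ is henselian \cite[Theorems 2.1.5 and 2.3.3]{Be93}. Here we use the order of vanishing if $x$ is a rigid point, and the absolute value at $x$ otherwise. If the curve is algebraic, its function field is dense in $\MM_x$.
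\item Finite \'etale covers of the germ at $x$ correspond to \'etale $\HH(x)$-algebras \cite[Theorem 3.4.1]{Be93}.
\item A compact Hausdorff smooth curve without boundary is the analytification of a smooth projective curve \cite{FM}. Its finite covers are algebraic, by GAGA \cite[Section 3.4]{Be90}.
\end{enumerate}
The field $\MM_x$ is the union of the fields of meromorphic functions on the connected neighbourhoods of $x$. So an equality of classes over $\MM_x$ persists over $\HH(x')$ for all non-rigid points $x'$ near $x$.

\begin{prop}\label{SMOOTH}
Suppose that $k$ is a complete discretely valued field of residue characteristic not $\ell$. There are a function field $E$ in one variable over $k$ and a finite set $B_E\subset H^i(E)$ with the following property. If an \'etale $E$-algebra of degree $N$ splits $B_E$, then an \'etale $F$-algebra of degree $\ell N$ splits $B$.
\end{prop}
\begin{proof}
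By Proposition \ref{LIFT}, it is enough to produce \'etale $E_j$-algebras $A_j$ of degree $N$ that split the $\bar B_j$ and have a \emph{common} type at the two branches at each node.

\textbf{Step 1: Reduction to smooth curves.} We reduce to the case where the $X_j$ are smooth over $k$ and the residue fields of the nodes are separable over $k$. This is automatic in characteristic $0$, so let $\ch(k)=p>0$.

Choose a finite purely inseparable $k'/k$ such that each $E_jk'$ is separably generated over $k'$. Adjoin to each $E_jk'$ a suitable $p$-power root of a separating element. We obtain purely inseparable extensions $E_j'/E_j$, separably generated over $k'$, whose degree does not depend on $j$. Enlarging $k'$ multiplies all these degrees by the same factor. So we may also assume that the regular projective curves with function fields $E_j'$ are smooth over $k'$, and that their points above the nodes are \'etale over $k'$.

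The two points above a node $P$ both have residue field $\kappa(P)k'$. They therefore have the same ramification index $q=[E_j':E_j]/[\kappa(P)k':\kappa(P)]$, which is prime to $\ell$. Choose uniformizers $z,z'$ at these points with $z^q\equiv s_\wp$ and $z'^{-q}\equiv s_{\wp'}$ modulo $\ell$-th powers. Purely inseparable extensions change neither \'etale algebras nor cohomology. A datum $(\lambda,u)$ for the pairs $(\alpha_P,q\beta_P)$ gives the same algebra, relative to $z$, as the datum $(\lambda,u^q)$ for $\Phi_P$ does relative to $z^q$. The same holds for $z'^{-1}$. So we may replace $k$, $E_j$, $\beta_P$, $s_\wp$, $s_{\wp'}$ by $k'$, $E_j'$, $q\beta_P$, $z$, $z'^{-1}$.

In any characteristic, we may now take $s_\wp=z$ and $s_{\wp'}=1/z'$, where $z,z'$ are rational functions that are uniformizers at the two branches. They depend on $P$, which we omit from the notation.

\textbf{Step 2: Smoothing the nodes.} Let $X$ be the disjoint union of the $X_j$. Each node $P$ gives two points of $X$. By (B2), the functions $z$ and $z'$ identify neighbourhoods of these points in $X^\an$ with discs over $\kappa(P)$. The equality \eqref{BRANCH} holds over the henselian fields of meromorphic germs at the two points, since it holds over their completions. Multiply $z$ and $z'$ by suitable $\ell$-th powers in $k$. We may then assume that we have pairwise disjoint closed discs $\{|z|\le1\}$ and $\{|z'|\le1\}$, and that at every non-rigid point of them
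\begin{equation}\label{DISC}
\bar\alpha=\alpha_P+\beta_P\cup(z),\qquad\text{respectively}\qquad\bar\alpha=\alpha_P+\beta_P\cup(1/z').
\end{equation}
Here $\bar\alpha$ means $\bar\alpha_j$ on $X_j$. From now on, an inequality in $|z|$ or $|z'|$ describes a subset of the corresponding disc, unless we say otherwise.

Fix $c\in k^{\times\ell}$ with $|c|<1$. Let $X^\circ$ be $X^\an$ minus all the closed discs $\{|z|\le|c|\}$ and $\{|z'|\le|c|\}$. For each node, identify the annuli $\{|c|<|z|<1\}$ and $\{|c|<|z'|<1\}$ by $zz'=c$. This matches the inner end of each annulus with the outer end of the other, so the quotient is a compact Hausdorff smooth curve without boundary. It is connected because $\X_k$ is. By (B3) it is $Y^\an$, for a connected smooth projective curve $Y$ over $k$. Let $E=k(Y)$. The quotient map $\rho\colon X^\circ\to Y^\an$ is a local isomorphism.

\textbf{Step 3: The classes on $Y$.} Fix a real number $r$ with $|c|<r<1$, no positive power of which lies in $|k^\times|$. Let $X^\bullet\subset X^\circ$ be the complement in $X^\an$ of all the open discs $\{|z|<r\}$ and $\{|z'|<|c|/r\}$. This set is compact.

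Let $x\in X^\bullet$. By (B1) and Lemma \ref{APPROX}(b), the image of each $\bar\alpha$ in $H^i(\MM_x)=H^i(\MM_{\rho(x)})$ comes from a class in $H^i(E)$. The two classes then agree at all non-rigid points near $x$. By compactness, there is a finite set $B_E\subset H^i(E)$ such that at every non-rigid $x\in X^\bullet$, the image of $B_E$ in $H^i(\HH(x))$ contains all the $\bar\alpha$.

\textbf{Step 4: Cutting the cover.} Let $L$ be an \'etale $E$-algebra of degree $N$ that splits $B_E$. Let $Y'\to Y$ be the normalization of $Y$ in $L$.

For a node $P$, let $y\in X^\bullet$ be the unique point with $|z|=r$. The field $\HH(y)$ is a completion of $\kappa(P)(z)$ as in Lemma \ref{LOCAL}. By \eqref{DISC}, the algebra $L\otimes_E\HH(y)$ splits $\Phi_P(z)$. So it has some type $\zz_P$. By Lemma \ref{DESC}, it is induced by an \'etale $\kappa(P)(z)$-algebra $W_P$ of type $\zz_P$. Let $Z_P\to\mathbb P^1_{\kappa(P)}$ be the normalization in $W_P$. The annuli $\{r_1<|z|<r_2\}$ with $|c|<r_1<r<r_2<1$ form a basis of neighbourhoods of $y$. By (B2), the covers $\rho^*Y'^{\,\an}$ and $Z_P^\an$ are isomorphic over one of them. We fix such an isomorphism for each node.

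Cover $X^\an$ by the following open sets, each carrying a finite flat cover of degree $N$:
\begin{itemize}
\item the complement of all the discs $\{|z|\le r_1\}$ and $\{|z'|\le|c|/r_2\}$, with the cover $\rho^*Y'^{\,\an}$;
\item each disc $\{|z|<r_2\}$, with the cover $Z_P^\an$;
\item each disc $\{|z'|<|c|/r_1\}$, identified by $z=c/z'$ with the neighbourhood $\{|z|>r_1\}$ of $\infty$ in the projective line, again with the cover $Z_P^\an$.
\end{itemize}
Every overlap is a copy of an annulus $\{r_1<|z|<r_2\}$, so the chosen isomorphisms glue these covers. By (B3), the result is the analytification of a finite cover of $X$. Its generic fibres are \'etale $E_j$-algebras $A_j$ of degree $N$.

At the two branches at $P$, the completions of these algebras are those of $W_P$ at $z=0$ and $z=\infty$. Since $c$ is an $\ell$-th power, both have type $\zz_P$, relative to $z$ and to $1/z'$ respectively.

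It remains to see that $A_j$ splits $\bar B_j$. Let $x\in X_j^\an$ be non-rigid. If $x\in X^\bullet$, then $A_j\otimes\HH(x)\cong L\otimes\HH(x)$ splits $\bar B_j$, by Step 3. If not, then $x$ lies in one of the removed discs. There $A_j\otimes\HH(x)\cong W_P\otimes\HH(x)$, which splits $\bar B_j$ by \eqref{DISC}. Each factor of $A_j$ is a semiglobal field over $k$. Its completion at a generic point of the special fibre of a model is a factor of some such $A_j\otimes\HH(x)$. Lemma \ref{ADAPT}(c), applied over $k$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Finite extensions of $F$ are again semiglobal over $K$, so it suffices to split a finite set $B\subset H^i(F)$. The fields $E_j$ and $E$ are finite extensions of $k(t)$, and the $\kappa(P)$ are finite extensions of $k$.

(a) If the splitting degree $g$ is prime to $\ell$, then $H^i$ vanishes on all finite extensions of $k$, by restriction and corestriction. So Proposition \ref{GENERAL} applies in every case and gives the first assertion.

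For the second, we may assume that $a=\gs^i_\ell(k(t))$ and $b=\gs^i_\ell(k)$ are finite. Take separable splitting fields for the finitely many sets in Proposition \ref{GENERAL}, and take products of copies of them. In this way we can choose $d$ and $g$ with $v_\ell(d)=a$ and $v_\ell(g)=b$. If $b=0$, the vanishing hypothesis holds. We get a splitting algebra of degree $\ell gd$. One of its factors has a degree of $\ell$-adic valuation at most $a+b+1$.

(b) All three assertions follow from Proposition \ref{SMOOTH}, since it involves only the one set $B_E$.
\end{proof}

\begin{remark}
Theorem \ref{MAIN} also holds when $R$ is only excellent and henselian, which is the setting of \cite{W}. Let $X$ be a $K$-curve with function field $F$ over which $B$ extends. A splitting algebra over $F\widehat K$ spreads out to a finite \'etale cover, killing $B$, of an open set $V\subset X\times_K\Spec A$. Here $A\subset\widehat K$ is a finitely generated $K$-algebra, and after localizing $A$ we may assume that $V\to\Spec A$ is onto. By Greenberg's approximation theorem \cite{Gr}, $\Spec A$ has a $K$-point. The fibre over it gives a splitting algebra of the same degree over $F$.
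\end{remark}

\section{Lower bounds for splitting dimension}

\begin{lemma}\label{RESIDUE}
Let $v$ be a discrete valuation on a field $F$, with residue field $E$ of characteristic not $\ell$. Let $B_0\subset H^i(E)$ and $C\subset H^{i-1}(E)$ be finite. There is a finite set $B\subset H^i(F)$ with the following property. If a finite separable extension $L/F$ splits $B$ and $w$ extends $v$ to $L$, then the residue field $E_w$ splits $B_0$, and either $\ell\mid e_w$ or $E_w$ splits $C$.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer. By Lemma \ref{APPROX}(b), choose $B$ whose image over the completion $F_v$ consists of the lifts of $B_0$ and the classes $\gamma\cup(\pi)$ for $\gamma\in C$. Unramified lifting is injective, and the residue of $\gamma\cup(\pi)$ at $w$ is $e_w\gamma$.
\end{proof}

We combine this with the formula $[L:F]=\sum_we_w[E_w:E]$. Recall also that if $E$ is a function field in one variable, then $H^1(E)=H^1(E,\mathbb Z/\ell)$ is infinite. So for every $r$, some finite set $C\subset H^1(E)$ has only splitting fields of degree divisible by $\ell^r$.

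\begin{prop}\label{LOWER}
Let $K$ and $k$ be as in Notation \ref{notn}. Then
\[\gb_\ell(K(t))\ge\ell\,\gb_\ell(k(t)),\qquad\gs^2_\ell(K(t))\ge\gs^2_\ell(k(t))+1.\]
\end{prop}
\begin{proof}
Let $E/k(t)$ be finite and $B_0\subset H^2(E)$ a finite set. The field $E$ is the residue field of a finite extension $F$ of $K(t)$, at a valuation above the Gauss valuation. Apply Lemma \ref{RESIDUE}, with $C$ as above and $r$ large. Each term $e_w[E_w:E]$ is then a multiple of $\ell^r$, or a multiple of $\ell$ times the degree of a splitting field of $B_0$. Both inequalities follow.
\end{proof}

For the rest of the paper, $F$ is a function field in one variable over an $n$-local field. If $n\ge1$, an extension of the Gauss valuation is a discrete valuation on $F$ whose residue field $E$ is a function field in one variable over an $(n-1)$-local field.

\begin{prop}\label{LOWERN}
Let $\ell\ne p$ and $2\le i\le n+2$. There is a finite subset of $H^i(F)$ all of whose finite splitting fields have degree divisible by $\ell^{n+3-i}$.
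\end{prop}
\begin{proof}
For $n=0$, take a nonzero class in $H^2(F)$. Let $n\ge1$. By induction, choose $B_0\subset H^i(E)$ whose splitting fields have degree divisible by $\ell^{n+2-i}$; if $i=n+2$, take the empty set. Choose $C\subset H^{i-1}(E)$ whose splitting fields have degree divisible by $\ell^{n+3-i}$; this is possible by induction if $i\ge3$, and by the remark above if $i=2$. Now apply Lemma \ref{RESIDUE}.
\end{proof}

The last two statements follow standard lines; compare \cite[Propositions 5.6 and 5.8]{G}.

\begin{prop}\label{SINGLE}
Suppose that $p\nmid m$ and $\mu_m\subset F$. There are a discrete valuation $v$ on $F$ and a sum of symbols $\alpha\in{}_m\br(F)$ such that $m^{n+1}$ divides the index of $\alpha$ over $F_v$.
\end{prop}
\begin{proof}
If $n=0$, take any place $v$, with uniformizer $\pi$. Let $\alpha=(a,\pi)_m$, where $a$ is a unit whose reduction generates the multiplicative group of the residue field.

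Let $n\ge1$, and let $v$ have residue field $E$ as above and uniformizer $\pi$. By induction, take a valuation $w$ and a class $\alpha_0$ on $E$, with index over the completion at $w$ divisible by $m^n$. Choose $a\in E^\times$ that is close to $1$ at $w$ and is a uniformizer at another discrete valuation. Then $E'=E(\sqrt[m]a)$ has degree $m$ and embeds in that completion. So $m^n$ divides $\ind(\alpha_0\otimes E')$. Lift $a$ and the entries of $\alpha_0$ to units at $v$, and put $\alpha=\alpha_0+(a,\pi)_m$. By the index formula for complete fields \cite[Theorem 5.15]{JW}, the index of $\alpha$ over $F_v$ is $[E':E]\,\ind(\alpha_0\otimes E')$.
\end{proof}

\begin{prop}\label{LOWERQ}
If $p\ne2$, then $i_s(F)\ge2^{n+2}$.
\end{prop}
\begin{proof}
Take $v$ and $\alpha=\sum(a_j,b_j)$ from Proposition \ref{SINGLE}, with $m=2$. Choose a nonsquare $c\in F^\times$ that is a square in $F_v$. Let $q$ be the orthogonal sum of $\langle1,-c\rangle$ and the Pfister forms $\langle\!\langle a_j,b_j\rangle\!\rangle$. Suppose that $q$ is hyperbolic over a finite extension $L$. The discriminant shows that $F(\sqrt c)\subset L$, and the Clifford invariant then shows that $L$ splits $\alpha$. Since $F(\sqrt c)$ embeds in $F_v$, the degree $[L:F(\sqrt c)]$ is divisible by $2^{n+1}$.
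\end{proof}

\begin{thebibliography}{CHHKPS}

\bibitem[BG]{BG} K. J. Becher, P. Gupta. \emph{Strong linkage for function fields of surfaces}. arXiv:2001.02924.

\bibitem[Be90]{Be90} V. Berkovich. \emph{Spectral theory and analytic geometry over non-Archimedean fields}. Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Be93]{Be93} V. Berkovich. \emph{\'Etale cohomology for non-Archimedean analytic spaces}. Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[CHHKPS]{CHHKPS} J.-L. Colliot-Th\'el\`ene, D. Harbater, J. Hartmann, D. Krashen, R. Parimala, V. Suresh. \emph{Local-global principles for tori over arithmetic curves}. Algebr. Geom. 7 (2020), 607--633.

\bibitem[D]{D} N. Daans. \emph{Linkage of Pfister forms over semi-global fields}. arXiv:2402.10826.

\bibitem[FM]{FM} J. Fresnel, M. Matignon. \emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valu\'e complet ultram\'etrique}. Ann. Mat. Pura Appl. (4) 145 (1986), 159--210.

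\bibitem[G]{G} S. Gosavi. \emph{Generalized period-index problem with an application to quadratic forms}. arXiv:1910.02473.

\bibitem[Gr]{Gr} M. Greenberg. \emph{Rational points in Henselian discrete valuation rings}. Publ. Math. IH\'ES 31 (1966), 59--64.

\bibitem[HH]{HH} D. Harbater, J. Hartmann. \emph{Patching over fields}. Israel J. Math. 176 (2010), 61--107.

\bibitem[HHK09]{HHK09} D. Harbater, J. Hartmann, D. Krashen. \emph{Applications of patching to quadratic forms and central simple algebras}. Invent. Math. 178 (2009), 231--263.

\bibitem[HHK14]{HHK14} D. Harbater, J. Hartmann, D. Krashen. \emph{Local-global principles for Galois cohomology}. Comment. Math. Helv. 89 (2014), 215--253.

\bibitem[HHK15]{HHK15} D. Harbater, J. Hartmann, D. Krashen. \emph{Local-global principles for torsors over arithmetic curves}. Amer. J. Math. 137 (2015), 1559--1612.

\bibitem[HHK15b]{HHK15b} D. Harbater, J. Hartmann, D. Krashen. \emph{Refinements to patching and applications to field invariants}. Int. Math. Res. Not. 2015, no. 20, 10399--10450.

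\bibitem[HHK23]{HHK23} D. Harbater, J. Hartmann, D. Krashen. \emph{Bounding cohomology classes over semiglobal fields}. Israel J. Math. 257 (2023); arXiv:2203.06770.

\bibitem[JW]{JW} B. Jacob, A. Wadsworth. \emph{Division algebras over Henselian fields}. J. Algebra 128 (1990), 126--179.

\bibitem[L]{L} M. Lieblich. \emph{Period and index in the Brauer group of an arithmetic surface}. J. Reine Angew. Math. 659 (2011), 1--41.

\bibitem[Li]{Li} Q. Liu. \emph{Algebraic geometry and arithmetic curves}. Oxford University Press, 2002.

\bibitem[M]{M} V. Mehmeti. \emph{Patching over Berkovich curves and quadratic forms}. Compos. Math. 155 (2019); arXiv:1711.00341.

\bibitem[PS15]{PS15} R. Parimala, V. Suresh. \emph{On the $u$-invariant of function fields of curves over complete discretely valued fields}. Adv. Math. 280 (2015), 729--742.

\bibitem[S]{S} D. J. Saltman. \emph{Division algebras over $p$-adic curves}. J. Ramanujan Math. Soc. 12 (1997), 25--47; correction, ibid. 13 (1998), 125--129.

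\bibitem[V]{V} V. Voevodsky. \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}. Ann. of Math. (2) 174 (2011), 401--438.

\bibitem[Wa]{Wa} A. Wadsworth. \emph{$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings}. Pacific J. Math. 105 (1983), 473--496.

\bibitem[W]{W} Y. Wang. \emph{Patching for \'etale algebras and the period-index problem for higher degree Galois cohomology groups over Hensel semi-global fields}. arXiv:2310.20119.

\bibitem[WZ]{WZ} C. Weibel, I. Zakharevich. \emph{Principal ideals in mod-$\ell$ Milnor $K$-theory}. J. Homotopy Relat. Struct. 12 (2017), 1033--1049.

\end{thebibliography}
\end{document}
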